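\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newcommand{\bdry}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CH}{\mathbb{C}H^n}
\newcommand{\ACH}{\tilde{\mathcal{M}}^{2,\alpha}_\delta}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Canonical almost complex structures by integration by parts]{An elementary construction of canonical almost\\ complex structures on ACH Einstein manifolds}
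\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto proved that a nondegenerate asymptotically complex hyperbolic (ACH) K\"ahler-Einstein structure
can be deformed, for every nearby CR structure at infinity,
into an Einstein metric equipped with a critical almost complex structure.
We give a short, self-contained proof of this theorem, including its local uniqueness statement.
The linearized equations are solved by integration by parts against an exponential weight,
without indicial roots, Green kernels, or parametrices.
The deformation of the Einstein metric is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotically complex hyperbolic (ACH) Einstein metrics generalize the complete K\"ahler-Einstein metrics
of strictly pseudoconvex domains.
Their conformal infinities are almost CR structures compatible with a contact distribution,
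and these need not be integrable.
Roth \cite{Roth} and Biquard \cite{Biquard} showed that such a metric $g$ can be deformed
together with its conformal infinity if the operator
\[
	P=\nabla^*\nabla-2\mathring{R}
\]
on symmetric 2-tensors has trivial $L^2$ kernel $\ker_{(2)}P$.
Here $\nabla$ is the Levi-Civita connection, and $\mathring{R}$ is the usual action of the curvature,
normalized by $\mathring{R}g=\Ric(g)$.
The real hyperbolic prototype is due to Graham and Lee \cite{Graham-Lee}.

The deformed metrics are in general not K\"ahler.
To provide them with almost complex structures, Matsumoto \cite{Matsumoto} introduced the formal functional
$\int(\abs{N}^2+\frac12\abs{\tau}^2)dV_g$ of the almost complex structures $J$ compatible with $g$.
The tensors in it come from the Ehresmann--Libermann connection $\tilde\nabla$,
the unique connection that preserves $g$ and $J$ and whose torsion $\Theta$ has no $(1,1)$-part.
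With $i$, $j$, $k$, $l$ denoting holomorphic indices, they are
$N^{\bar k}{}_{ij}=\Theta^{\bar k}{}_{ij}$, $T^k{}_{ij}=\Theta^k{}_{ij}$, and $\tau_i=T^j{}_{ij}$.
The Euler--Lagrange expression is the real anti-Hermitian 2-form $S=S(g,J)$ with components
\begin{equation}
	\label{eq:S}
	S_{ij}=\ii\Bigl((\tilde\nabla^k+\tau^k)N_{[ij]k}+\tfrac12\tilde\nabla_{[i}\tau_{j]}
	+\tfrac12N_{[i|kl}T_{|j]}{}^{kl}-\tfrac14N_{kij}\tau^k+\tfrac14T^k{}_{ij}\tau_k\Bigr).
\end{equation}
We take \eqref{eq:S} as the definition of $S$, and study the system
\begin{equation}
	\label{eq:system}
	\Ric(g)=-(n+1)g,\qquad S(g,J)=0.
\end{equation}

The purpose of this article is to give a simpler proof of the following result \cite[Theorem 1.1]{Matsumoto}.
Throughout, $X$ is the interior of a compact connected manifold-with-boundary $\overline{X}$ of dimension $2n\ge4$,
$H$ is a contact distribution on $\bdry X$, and $\alpha\in(0,1)$ and $\delta\in(0,1]$ are arbitrary.
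The spaces $\mathcal{C}^{2,\alpha}_H$ of compatible almost CR structures and $\ACH$ of ACH almost Hermitian
structures are recalled in Section \ref{sec:ACH}.

\begin{thm}[Matsumoto]
	\label{thm:main}
	Let $(g,J)\in\ACH$ be K\"ahler-Einstein, with conformal infinity $\gamma_0\in\mathcal{C}^{2,\alpha}_H$,
	and assume $\ker_{(2)}P=0$.
	Then there are a neighborhood $\mathcal{U}$ of $\gamma_0$ in $\mathcal{C}^{2,\alpha}_H$
	and a smooth family $(g_\gamma,J_\gamma)\in\ACH$, $\gamma\in\mathcal{U}$, such that:
	\begin{enumerate}[(i)]
		\item $(g_{\gamma_0},J_{\gamma_0})=(g,J)$.
		\item $(g_\gamma,J_\gamma)$ has conformal infinity $\gamma$ and solves \eqref{eq:system}.
		\item For each $\gamma\in\mathcal{U}$, every solution $(g',J')\in\ACH$ of \eqref{eq:system}
		sufficiently $C^{2,\alpha}_\delta$-close to $(g_\gamma,J_\gamma)$ satisfies
		$\Phi^*(g',J')=(g_\gamma,J_\gamma)$ for some $\Phi\in\Diff(X)\cap\Homeo(\overline{X})$
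		with $\Phi|_{\bdry X}=\id$.
	\end{enumerate}
\end{thm}

As the tensors are of class $C^{2,\alpha}$, diffeomorphisms are understood to be of class $C^{3,\alpha}$.
The formal expansion of solutions, which is the other subject of \cite{Matsumoto}, is not considered here.

Like Matsumoto, we apply the implicit function theorem to a gauged system whose linearization is triangular.
The difficulty is to invert the diagonal entries on weighted H\"older spaces.
In \cite{Matsumoto} this is done by extending the Fredholm theory of Roth and Biquard
to operators built from $\tilde\nabla$.
That route requires the asymptotics of Green kernels on $\CH$, a parametrix glued from boundary charts,
and the indicial roots of both entries.
We replace all of it by two observations.
\begin{itemize}
	\item The diagonal entries are $\frac12P$ and $\frac14\nabla^*\nabla$.
	Integration by parts shows that the quadratic forms of $P$ and $\nabla^*\nabla$
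	are bounded below by $n^2/2$, up to an error that vanishes at infinity.
	\item For a Laplace-type operator, this bound alone implies the Fredholm property on H\"older spaces
	with any weight in $(0,n)$.
	To estimate a solution $u$ at a point $p$, one tests the equation against $e^{-2\nu d(p,\cdot)}u$.
\end{itemize}
The exact constant $n^2/2$ is what allows $\delta$ to be arbitrarily small.
Our analytic tools are the Lax--Milgram lemma, interior elliptic estimates, the maximum principle,
and the smoothness of Einstein metrics in harmonic coordinates.
No result of \cite{Matsumoto}, \cite{Roth}, or \cite{Biquard} is assumed.

Several of the ideas have a history.
Sharp $L^2$ estimates at infinity were established in the real hyperbolic setting by Lee \cite[Chapter 7]{Lee},
who passes to H\"older spaces by means of the Green kernel of the model.
Our estimate for $P$ combines two K\"ahler techniques.
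One is Koiso's identification \cite{Koiso} of $P$ on anti-Hermitian tensors with a Dolbeault Laplacian,
which was applied to ACH metrics in \cite{Matsumoto-L2}.
The other is the use of a K\"ahler potential with bounded gradient,
due to Donnelly--Fefferman \cite{Donnelly-Fefferman} and Gromov \cite{Gromov};
see Cho--Choi--Lee \cite{Cho-Choi-Lee} for the sharp constant for functions.
Exponential weights go back to Agmon \cite{Agmon}.
Weights centered at a variable point were used for the Einstein operator on almost hyperbolic manifolds
by Hamenst\"adt and J\"ackel \cite{Hamenstadt-Jackel}, following Tian.
Lemma \ref{lem:integral} is an analog of an integral estimate in \cite[Chapter 5]{Lee}.

The article is arranged as follows.
Section \ref{sec:ACH} contains the definitions and the behavior at infinity.
In Section \ref{sec:linearized} we linearize $S$ and prove the $L^2$ estimates,
and in Section \ref{sec:Fredholm} we deduce the Fredholm property.
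Theorem \ref{thm:main} is proved in Section \ref{sec:deformation}.

\section{ACH almost Hermitian structures}
\label{sec:ACH}

\subsection{Definitions}

An almost complex structure $\gamma$ on $H$ is \emph{compatible} if
$h_{\theta,\gamma}=d\theta(\cdot,\gamma\,\cdot)$ is symmetric and positive definite on $H$
for some contact form $\theta$.
Those of class $C^{2,\alpha}$ form the set $\mathcal{C}^{2,\alpha}_H$.
Let $Y_0$ be the Reeb field of $\theta$, and extend $h_{\theta,\gamma}$ by $h_{\theta,\gamma}(Y_0,\cdot)=0$.
On a collar $\bdry X\times(0,\varepsilon)_x$, the \emph{model structure} is given by
\[
	g_{\theta,\gamma}=\frac12\left(4\frac{dx^2}{x^2}+\frac{\theta^2}{x^4}+\frac{h_{\theta,\gamma}}{x^2}\right),\qquad
	J_{\theta,\gamma}|_H=\gamma,\qquad
	J_{\theta,\gamma}(x^2Y_0)=\tfrac12x\partial_x,
\]
so that $\frac12x\partial_x+\ii x^2Y_0$ is of type $(1,0)$.
We extend $x$ to a smooth positive function on $X$ and put
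\[
	t=-\log x.
\]
Over the Heisenberg group, the model is the Siegel domain realization of $\CH$,
with holomorphic sectional curvature $-2$, and $2t$ is a K\"ahler potential for it.

The model metric of a smooth $\gamma$ has bounded geometry, and the derivatives of $t$ are bounded.
We define H\"older spaces $C^{k,\beta}$ of tensors by a uniform atlas for such a metric,
and set $C^{k,\beta}_\eta=x^\eta C^{k,\beta}$.
The norm of $C^{k,\beta}_\eta$ is equivalent to $\sup_px(p)^{-\eta}\norm{u}_{C^{k,\beta}(B_1(p))}$.
A $C^{k,\beta}$ function on $\bdry X$, regarded as independent of $x$, belongs to $C^{k,\beta}$ near the boundary.

An almost Hermitian structure $(g,J)$, locally of class $C^{2,\alpha}$, belongs to $\ACH$
and has \emph{conformal infinity} $\gamma$ if, for some $\theta$ and some collar,
$(g,J)-(g_{\theta,\gamma},J_{\theta,\gamma})\in C^{2,\alpha}_\delta$.
Here the model is extended inward by a fixed cutoff.
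A family parametrized by $\gamma$ is \emph{smooth} if, for a fixed $\theta$ and a fixed collar,
this difference is a smooth $C^{2,\alpha}_\delta$-valued function of $\gamma$.

\subsection{Behavior at infinity}

An automorphism $U$ of $TX$ acts on almost Hermitian structures by
\[
	U\cdot(g,J)=(g(U^{-1}\cdot,U^{-1}\cdot),\,UJU^{-1}).
\]
We use this action to move the conformal infinity $\gamma_0$ of a given $(g,J)\in\ACH$.
Let $b$ range over the small $C^{2,\alpha}$ sections of $\End(H)$ that are
$h_{\theta,\gamma_0}$-symmetric and anticommute with $\gamma_0$.
Then $e^b$ preserves $d\theta|_H$, and $b\mapsto\gamma_b=e^b\gamma_0e^{-b}$ is a chart of $\mathcal{C}^{2,\alpha}_H$,
with inverse $\gamma\mapsto\frac12\log(-\gamma\gamma_0)$.
Extend $b$ to the collar so that it is independent of $x$ and annihilates $\partial_x$ and $Y_0$.
Put $U_b=e^{\chi b}$, where $\chi$ is a cutoff supported in the collar and equal to $1$ near $\bdry X$.
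Then $b\mapsto U_b\in C^{2,\alpha}$ is smooth, and near the boundary
\begin{equation}
	\label{eq:Ub}
	U_b\cdot(g_{\theta,\gamma_0},J_{\theta,\gamma_0})=(g_{\theta,\gamma_b},J_{\theta,\gamma_b}).
\end{equation}

Cover $\bdry X$ by finitely many $h_{\theta,\gamma_0}$-orthonormal $C^{2,\alpha}$ frames
$Y_1,\dots,Y_{2n-2}$ of $H$ with $Y_{2i}=\gamma_0Y_{2i-1}$, and consider the frames
$\mathbf{e}=(x\partial_x,x^2Y_0,xY_1,\dots,xY_{2n-2})$.
On $\CH$ we take the $Y_a$ to be left-invariant.
All the tensors in the next lemma then have constant components on $\CH$.

\begin{lem}
	\label{lem:frame}
	Near $\bdry X$, the components in the frame $U_b\mathbf{e}$ of the structure $U_b\cdot(g,J)$,
	and of its tensors $R$, $\nabla J$, $\nabla^2J$, $dt$, and $\nabla dt$,
	differ from those of $\CH$ by elements of $C^{0,\alpha}_\delta$ that depend smoothly on $b$.
\end{lem}

\begin{proof}
	The components of $U_b\cdot(g,J)$ in $U_b\mathbf{e}$ are those of $(g,J)$ in $\mathbf{e}$.
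	They are independent of $b$ and equal to the model constants modulo $C^{2,\alpha}_\delta$.
	The components of $dt$ are constant.
	With $Y_a'=e^bY_a$, the brackets of the frame are
	\begin{gather*}
		[x\partial_x,x^2Y_0]=2x^2Y_0,\qquad
		[x\partial_x,xY'_a]=xY'_a,\qquad
		[x^2Y_0,xY'_a]=x^3[Y_0,Y'_a]_H,\\
		[xY'_a,xY'_c]=-d\theta(Y_a,Y_c)\,x^2Y_0+x^2[Y'_a,Y'_c]_H,
	\end{gather*}
	where the subscript $H$ denotes projection along $Y_0$.
	So the structure functions are those of $\CH$ modulo elements of $C^{1,\alpha}_1$ depending smoothly on $b$.
	By the Koszul formula, the remaining components are universal smooth functions of the components of
	the structure, their first two derivatives along the frame, the structure functions, and their first derivatives.
	Since $\delta\le1$, the claim follows.
\end{proof}

Taking $b=0$, we see that every element of $\ACH$ satisfies
\begin{equation}
	\label{eq:t}
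	\abs{dt}^2=\tfrac12+O(x^\delta),\qquad \tr\nabla dt=n+O(x^\delta),
\end{equation}
and that $\Ric(g)=-(n+1)g$ if it is Einstein.
If it is K\"ahler, we put $\zeta=2\partial t$.
In a unitary frame, with summation over repeated indices, we then have
\begin{equation}
	\label{eq:Kahler}
	\abs{\zeta}^2=\zeta_i\conj{\zeta_i}\equiv1,\qquad
	\nabla_{\bar j}\zeta_i\equiv\delta_{ij},\qquad
	R_{k\bar li\bar j}\equiv-(\delta_{kl}\delta_{ij}+\delta_{kj}\delta_{il})
	\qquad\text{modulo $O(x^\delta)$}.
\end{equation}
Our sign convention is $[\nabla_k,\nabla_{\bar l}]a_i=-R_{k\bar li\bar j}a_j$ for $(1,0)$-forms $a$.

\section{The linearized operators}
\label{sec:linearized}

\subsection{Linearization of $S$}

Let $F=g(J\cdot,\cdot)$. We first express $S$ through the Levi-Civita connection.
Take a unitary frame $\{Z_i\}$ and let $a$, $b$, $c$ be indices of either type.
The tensor $B_{abc}=g((\tilde\nabla_a-\nabla_a)Z_b,Z_c)$ is skew in $b$ and $c$,
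and $\Theta_{cab}=B_{abc}-B_{bac}$.
Since $\nabla_aF_{jk}=2\ii\,g(\nabla_aZ_j,Z_k)$, the two conditions $\tilde\nabla J=0$ and $\Theta^{1,1}=0$ read
\[
	B_{ajk}=\tfrac{\ii}{2}\nabla_aF_{jk},\qquad B_{i\bar kj}=B_{\bar kij}.
\]
Hence $B$ is linear in $\nabla F$, and
\begin{equation}
	\label{eq:torsion}
	N_{kij}=\tfrac{\ii}{2}(\nabla_iF_{jk}-\nabla_jF_{ik}),\qquad
	T_{\bar kij}=-\ii\nabla_{\bar k}F_{ij},\qquad
	\tau_i=-\ii\nabla_{\bar k}F_{ik}.
\end{equation}
Thus $S$ is a polynomial expression in $g$, $g^{-1}$, $J$, $\nabla J$, and $\nabla^2J$,
and it vanishes for K\"ahler structures.

The following is an equivalent form of Matsumoto's linearization formula.

\begin{prop}
	\label{prop:linearization}
	Let $(g,J)$ be K\"ahler with $\Ric(g)=-(n+1)g$.
	If $J$ is varied with $g$ fixed, so that $A=\dot F$ is an anti-Hermitian 2-form, then
	$\dot S=\frac14\nabla^*\nabla A$.
\end{prop}

\begin{proof}
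	As $\nabla F=0$, neither the terms quadratic in $\nabla F$ nor the variation of the frame contribute.
	By \eqref{eq:torsion}, $\dot N_{[ij]k}=\frac{\ii}{2}(\nabla_kA_{ij}+\nabla_{[i}A_{j]k})$ and
	$\dot\tau_j=-\ii\nabla_{\bar k}A_{jk}$. Therefore
	\[
		\dot S_{ij}=\ii\bigl(\nabla_{\bar k}\dot N_{[ij]k}+\tfrac12\nabla_{[i}\dot\tau_{j]}\bigr)
		=-\tfrac12\nabla_{\bar k}\nabla_kA_{ij}
		+\tfrac14\bigl([\nabla_i,\nabla_{\bar k}]A_{jk}-[\nabla_j,\nabla_{\bar k}]A_{ik}\bigr).
	\]
	Because $A$ is skew and $R_{i\bar kj\bar l}$ is symmetric in $\bar k$ and $\bar l$, the Ricci identity gives
	$[\nabla_i,\nabla_{\bar k}]A_{jk}=-(n+1)A_{ij}$. It also gives
	$[\nabla_k,\nabla_{\bar k}]A_{ij}=2(n+1)A_{ij}$. Consequently
	\[
		\dot S_{ij}=-\tfrac12\nabla_{\bar k}\nabla_kA_{ij}-\tfrac12(n+1)A_{ij}
		=-\tfrac14(\nabla_{\bar k}\nabla_k+\nabla_k\nabla_{\bar k})A_{ij}.\qedhere
	\]
\end{proof}

\subsection{$L^2$ estimates}

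We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the $L^2$ inner product and norm.
For quadratic expressions in a tensor $u$, the notation $I_1(u)\gtrsim I_2(u)$ means that, for some $C$,
\[
	I_1(u)\ge I_2(u)-C\int_Xx^\delta\abs{u}^2\,dV_g
\]
for all compactly supported $u$ of class $C^2$.
We write $\approx$ when both $\gtrsim$ and $\lesssim$ hold.

\begin{prop}
	\label{prop:L2}
	Let $(g,J)\in\ACH$.
	\begin{enumerate}[(a)]
		\item For tensors of any type, $\norm{\nabla u}^2\gtrsim\frac{n^2}{2}\norm{u}^2$.
		\item If $(g,J)$ is K\"ahler, then $(P\sigma,\sigma)\gtrsim\frac{n^2}{2}\norm{\sigma}^2$
		for symmetric 2-tensors $\sigma$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Part (a) follows from \eqref{eq:t} and
	\[
		0\le\norm{\nabla u+n\,dt\otimes u}^2
		=\norm{\nabla u}^2-\int_X(n\tr\nabla dt-n^2\abs{dt}^2)\abs{u}^2\,dV_g.
	\]

	For (b), the asymptotic form of the curvature gives
	\[
		-2\mathring{R}\sigma=(\tr\sigma)g-\sigma+3\sigma(J\cdot,J\cdot)+O(x^\delta\abs{\sigma}).
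	\]
	The splitting of $\sigma$ into Hermitian and anti-Hermitian parts is orthogonal and parallel,
	so the two parts can be treated separately.
	On the Hermitian part, the main term $(\tr\sigma)g+2\sigma$ is a nonnegative operator, and (a) applies.
	On the anti-Hermitian part, the main term is $-4\sigma$.
	Writing this part as $u+\bar u$ with $u=(u_{ij})$ symmetric of type $(2,0)$, we must show that
	\begin{equation}
		\label{eq:goal}
		\norm{\nabla u}^2-4\norm{u}^2\gtrsim\tfrac{n^2}{2}\norm{u}^2.
	\end{equation}

	Decompose $\nabla=\nabla'+\nabla''$ by type, and set
	\[
		q'=\tfrac12\sum_{i,j,k}\abs{\nabla_ku_{ij}-\nabla_iu_{kj}}^2+\sum_j\abs{\nabla_{\bar k}u_{kj}}^2,\qquad
		q''=\abs{\nabla''u}^2.
	\]
	Let $Q'$ and $Q''$ be their integrals.
	By \eqref{eq:Kahler}, up to $O(x^\delta\abs{u})$ we have
	$[\nabla_k,\nabla_{\bar l}]u_{ij}=2\delta_{kl}u_{ij}+\delta_{il}u_{kj}+\delta_{jl}u_{ik}$.
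	The two traces are $[\nabla_k,\nabla_{\bar k}]u_{ij}=2(n+1)u_{ij}$ and
	$[\nabla_k,\nabla_{\bar i}]u_{ij}=(n+3)u_{kj}$, with the same error.
	Integrating by parts twice, we obtain
	\begin{equation}
		\label{eq:Bochner}
		\begin{gathered}
			\norm{\nabla'u}^2\approx Q''+2(n+1)\norm{u}^2,\\
			Q'=\norm{\nabla'u}^2-\int_X[\nabla_k,\nabla_{\bar i}]u_{ij}\,\conj{u_{kj}}\,dV_g
			\approx Q''+(n-1)\norm{u}^2.
		\end{gathered}
	\end{equation}
	By the first relation, \eqref{eq:goal} is equivalent to $Q''\gtrsim\frac14(n-2)^2\norm{u}^2$.

	Now let $Y_k=\zeta_k\abs{u}^2-\zeta_iu_{kj}\conj{u_{ij}}$. By \eqref{eq:Kahler},
	\begin{align*}
		\nabla_{\bar k}Y_k={}&(n-1+O(x^\delta))\abs{u}^2+\zeta_k\conj{u_{ij}}\,\nabla_{\bar k}u_{ij}\\
		&+\tfrac12(\zeta_ku_{ij}-\zeta_iu_{kj})\conj{(\nabla_ku_{ij}-\nabla_iu_{kj})}
		-\zeta_i\conj{u_{ij}}\,\nabla_{\bar k}u_{kj}.
	\end{align*}
	The last term of the first line is at most $\abs{\zeta}\abs{u}\sqrt{q''}$ in absolute value.
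	The second line is at most $\abs{\zeta}\abs{u}\sqrt{q'}$, by the Cauchy--Schwarz inequality and the identity
	\[
		\tfrac12\sum_{i,j,k}\abs{\zeta_ku_{ij}-\zeta_iu_{kj}}^2+\sum_j\abs{\zeta_i\conj{u_{ij}}}^2
		=\abs{\zeta}^2\abs{u}^2.
	\]
	Since $\nabla_{\bar k}Y_k$ integrates to zero,
	\[
		(n-1)\norm{u}^2\lesssim\int_X\abs{\zeta}\abs{u}\bigl(\sqrt{q'}+\sqrt{q''}\bigr)\,dV_g.
	\]
	We multiply this by $n(n-2)\ge0$ and apply $m\abs{\zeta}\abs{u}\sqrt{q}\le q+\frac14m^2\abs{\zeta}^2\abs{u}^2$
	with $(m,q)=(n,q')$ and $(m,q)=(n-2,q'')$. The result is
	\[
		\tfrac12n(n-1)(n-2)\norm{u}^2\lesssim(n-2)Q'+nQ''\approx2(n-1)Q''+(n-1)(n-2)\norm{u}^2,
	\]
	where we used \eqref{eq:Bochner}. This says that $Q''\gtrsim\frac14(n-2)^2\norm{u}^2$.
\end{proof}

\section{The Fredholm theorem}
\label{sec:Fredholm}

In this section $(g,J)$ is any element of $\ACH$, with conformal infinity $\gamma$,
and $E$ is a parallel subbundle of a real tensor bundle.

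\begin{thm}
	\label{thm:Fredholm}
	Let $L=\nabla^*\nabla+K$, where $K\in C^{0,\alpha}$ is a symmetric endomorphism of $E$,
	and suppose that $(Lu,u)\gtrsim\frac{n^2}{2}\norm{u}^2$.
	If $0<\beta\le\alpha$ and $0<\eta<n$, then $L\colon C^{2,\beta}_\eta\to C^{0,\beta}_\eta$
	is Fredholm of index zero, and its kernel is contained in $L^2$.
\end{thm}

We need one estimate of volumes.
For $t_0$ large, $\frac12g_{\theta,\gamma}$ is given on $\{t\ge t_0\}=\bdry X\times[t_0,\infty)$ by
\[
	\hat g=dt^2+k_t,\qquad k_t=\tfrac14(e^{4t}\theta^2+e^{2t}h_{\theta,\gamma}).
\]
Extend $\hat g$ to $X$ so that $\abs{dt}_{\hat g}\le1$, and let $d$ be its distance function.

\begin{lem}
	\label{lem:integral}
	If $0<\eta<n$ and $\nu>\max(\eta,n-\eta)$, then for all $p\in X$,
	\[
		\int_Xe^{-2\nu d(p,\cdot)}x^{2\eta}\,dV_g\le Cx(p)^{2\eta}.
	\]
\end{lem}

\begin{proof}
	Put $a=t(p)$. The compact set $\{t\le t_0\}$ contributes at most $Ce^{-2\nu a}\le Ce^{-2\eta a}$.
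	On its complement, $dV_g$ is comparable to $e^{2nt}dt\,dy$, where $dy$ is a fixed smooth measure on $\bdry X$.
	For $s\ge t_0$, let $D_{r,s}=\{y\in\bdry X:d(p,(y,s))<r\}$. This set is empty unless $r>\abs{s-a}$.
	We claim that its measure satisfies
	\begin{equation}
		\label{eq:shadow}
		\abs{D_{r,s}}\le Ce^{-2nt_*},\qquad t_*=\tfrac12(a+s-r).
	\end{equation}
	This is trivial if $t_*\le t_0$, so assume $t_*>t_0$.
	Take a path of length less than $r$ from $p$ to $(y,s)$, parametrized by arc length $\ell$. Along it,
	\[
		t\ge\max(a-\ell,\,s-r+\ell)=t_*+\abs{\ell-\ell_*},\qquad \ell_*=a-t_*.
	\]
	In particular the path stays in the collar.
	As $k_{t_*}\le e^{-2(t-t_*)}k_t$ for $t\ge t_*$, its projection to the level $t=t_*$ has length at most
	$\int_{\mathbb{R}}e^{-\abs{\ell-\ell_*}}d\ell=2$.
	So $D_{r,s}\times[t_*,t_*+1]$ lies in a ball of radius $3$.
	Such balls have uniformly bounded volume, and \eqref{eq:shadow} follows.

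	Since $2\nu>n$, we deduce
	\[
		\int_{\bdry X}e^{-2\nu d(p,(y,s))}dy=2\nu\int_{\abs{s-a}}^\infty e^{-2\nu r}\abs{D_{r,s}}\,dr
		\le Ce^{-n(a+s)-(2\nu-n)\abs{s-a}}.
	\]
	Multiplying by $e^{(2n-2\eta)s}$ and integrating in $s$, we bound the contribution of the collar by
	\[
		Ce^{-2\eta a}\int_{\mathbb{R}}e^{(n-2\eta)z-(2\nu-n)\abs{z}}\,dz.
	\]
	The last integral converges because $2\nu-n>\abs{n-2\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fredholm}]
	Fix $\nu$ with $\max(\eta,n-\eta)<\nu<n$, and put $c=\frac14(n^2-\nu^2)$.
	For $p\in X$, let $w=e^{-\nu d(p,\cdot)}$.
	Since $g=2\hat g+O(x^\delta)$, we have $\abs{d\log w}^2\le\frac12\nu^2+Cx^\delta$ almost everywhere,
	with $C$ independent of $p$.
	Because $x^\delta$ tends to zero at infinity, there is a function $V\in C_c^\infty(X)$, independent of $p$,
	such that the quadratic form $Q$ of $L'=L+V$ satisfies
	\begin{equation}
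		\label{eq:coercive}
		Q(u)-\int_X\abs{d\log w}^2\abs{u}^2\,dV_g\ge c\norm{u}^2
	\end{equation}
	for compactly supported $u$, and hence for all $u\in H^1$.

	Let $u$ be locally of class $C^{2,\beta}$, and suppose that $wu\in L^2$ and $L'u\in C^{0,\beta}_\eta$.
	For any compactly supported Lipschitz function $\psi$,
	\[
		(L'u,\psi^2u)=Q(\psi u)-\int_X\abs{d\psi}^2\abs{u}^2\,dV_g.
	\]
	Take $\psi=\chi_jw$, where the cutoffs $\chi_j$ increase to $1$ and $\abs{d\chi_j}\le1/j$.
	Then \eqref{eq:coercive} gives $c\norm{\chi_jwu}^2\le\norm{wL'u}\norm{wu}+Cj^{-1}\norm{wu}^2$.
	Letting $j\to\infty$ and using Lemma \ref{lem:integral}, we obtain
	\[
		\norm{u}_{L^2(B_2(p))}\le C\norm{wu}\le C\norm{wL'u}\le Cx(p)^\eta\norm{L'u}_{C^{0}_\eta}.
	\]
	The condition $wu\in L^2$ holds for every $p$ if $u\in L^2$, and also, by Lemma \ref{lem:integral},
	if $u\in C^0_\eta$. In either case, the interior estimate
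	$\norm{u}_{C^{2,\beta}(B_1(p))}\le C(\norm{L'u}_{C^{0,\beta}(B_2(p))}+\norm{u}_{L^2(B_2(p))})$ yields
	\begin{equation}
		\label{eq:apriori}
		\norm{u}_{C^{2,\beta}_\eta}\le C\norm{L'u}_{C^{0,\beta}_\eta}.
	\end{equation}

	Thus $L'\colon C^{2,\beta}_\eta\to C^{0,\beta}_\eta$ is injective.
	Since $K$ is bounded, \eqref{eq:coercive} shows that $Q$ is coercive on $H^1$.
	So for compactly supported $f\in C^{0,\beta}$, the equation $L'u=f$ has a solution in $H^1$,
	and this solution satisfies \eqref{eq:apriori}.
	A general $f\in C^{0,\beta}_\eta$ is a local limit of compactly supported truncations
	that are bounded in $C^{0,\beta}_\eta$.
	By \eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, a subsequence of the corresponding solutions
	converges locally in $C^2$ to a solution in $C^{2,\beta}_\eta$.
	Hence $L'$ is an isomorphism, and its compact perturbation $L=L'-V$ is Fredholm of index zero.

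	Finally, if $u\in C^{2,\beta}_\eta$ and $Lu=0$, then $L'u=Vu$ has compact support.
	By the injectivity of $L'$, $u$ coincides with the $H^1$ solution of this equation.
\end{proof}

\begin{cor}
	\label{cor:iso}
	For $0<\beta\le\alpha$ and $0<\eta<n$, the following operators are isomorphisms
	$C^{2,\beta}_\eta\to C^{0,\beta}_\eta$:
	\begin{enumerate}[(a)]
		\item $\nabla^*\nabla+\mu$ on $E$, for any constant $\mu\ge0$;
		\item $P$, provided that $(g,J)$ is K\"ahler and $\ker_{(2)}P=0$.
	\end{enumerate}
\end{cor}

\begin{proof}
	By Proposition \ref{prop:L2} and Theorem \ref{thm:Fredholm}, it is enough to check injectivity.
	In (b) this follows from the hypothesis.
	In (a), if $u$ is in the kernel, then $\abs{u}^2$ is subharmonic and tends to zero at infinity, so $u=0$.
\end{proof}

\section{Deformation of K\"ahler-Einstein structures}
\label{sec:deformation}

From now on, $(g,J)$ is as in Theorem \ref{thm:main}.

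\subsection{The gauged system}

We use DeTurck's gauge, as in \cite{Graham-Lee}. For two metrics $\tilde g$ and $k$, put
\[
	W(\tilde g,k)=\tr_{\tilde g}(\nabla^{\tilde g}-\nabla^k),\qquad
	\hat E_k(\tilde g)=\Ric(\tilde g)+(n+1)\tilde g-\tfrac12\mathcal{L}_{W(\tilde g,k)}\tilde g.
\]
By the usual formula for the variation of the Ricci tensor \cite[Theorem 1.174]{Besse},
the derivative of $\hat E_g$ at $g$ is $\frac12P$.

Let $\mathfrak{m}\subset\End(TX)$ be the orthogonal complement of $\mathfrak{u}(g,J)$.
Its sections are the sums $v=v_1+v_2$, where $v_1$ is symmetric, and $v_2$ is skew and anticommutes with $J$.
At each point, the almost Hermitian structures form the homogeneous space $\mathit{GL}(2n,\mathbb{R})/U(n)$,
and $v\mapsto e^v\cdot(g,J)$ is a chart of it.
For $U$ near the identity $I$ and $v$ small, let $k$ be the metric of $U\cdot(g,J)$ and define
\[
	\mathcal{F}(U,v)=(Ue^v)^*\bigl(\hat E_k(\tilde g),\,S(\tilde g,\tilde J)\bigr),
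	\qquad(\tilde g,\tilde J)=Ue^v\cdot(g,J),
\]
where $U^*\omega=\omega(U\cdot,U\cdot)$.
This is a section of the fixed bundle $\Sym^2T^*X\oplus\wedge^2_{\mathrm{aH}}$,
the second summand being the 2-forms that are anti-Hermitian for $J$.

Let $0<\beta\le\alpha$ and $0<\eta<n$.
In the uniform charts, $\mathcal{F}$ is a smooth function of the 2-jets of $g$, $J$, $U$, and $v$.
Hence the difference $\mathcal{F}(U,v)-\mathcal{F}(U,0)$ is such a function applied linearly to the 2-jet of $v$,
and it defines a smooth map
\begin{equation}
	\label{eq:smooth}
	C^{2,\alpha}\times C^{2,\beta}_\eta\to C^{0,\beta}_\eta
\end{equation}
near $(I,0)$. We have $\mathcal{F}(I,0)=0$.
Identify $v_1$ with $\dot g=-2g(v_1\cdot,\cdot)$ and $v_2$ with $A=g([v_2,J]\cdot,\cdot)$.
By Proposition \ref{prop:linearization},
\[
	D_v\mathcal{F}(I,0)=\begin{pmatrix}\frac12P&0\\ *&\frac14\nabla^*\nabla\end{pmatrix},
\]
which is an isomorphism $C^{2,\beta}_\eta\to C^{0,\beta}_\eta$ by Corollary \ref{cor:iso}.
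By continuity, so is $D_v\mathcal{F}(U,0)$ for all $U$ in a $C^{2,\alpha}$-neighborhood of $I$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
	The components of $\mathcal{F}(U_b,0)$ in the frame $\mathbf{e}$ are those of the pair
	$(\Ric+(n+1)g,\,S)$ of the structure $U_b\cdot(g,J)$ in the frame $U_b\mathbf{e}$.
	This pair vanishes on $\CH$.
	So, by Lemma \ref{lem:frame}, $b\mapsto\mathcal{F}(U_b,0)$ is a smooth map into $C^{0,\alpha}_\delta$.
	We combine this with \eqref{eq:smooth} for $(\beta,\eta)=(\alpha,\delta)$, which is allowed because $\delta\le1<n$.
	The implicit function theorem then gives a smooth map $b\mapsto v_b\in C^{2,\alpha}_\delta$
	with $v_0=0$ and $\mathcal{F}(U_b,v_b)=0$. For $\gamma=\gamma_b$, we set
	\[
		(g_\gamma,J_\gamma)=U_be^{v_b}\cdot(g,J).
	\]
	By \eqref{eq:Ub}, its difference from the model of $\gamma$ is, near the boundary,
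	$U_b\cdot\bigl(e^{v_b}\cdot(g,J)-(g_{\theta,\gamma_0},J_{\theta,\gamma_0})\bigr)$.
	Thus we have a smooth family in $\ACH$ with the required conformal infinities.
	It satisfies (i) and $S=0$.

	It remains to show that $W=W(g_\gamma,k)\in C^{1,\alpha}_\delta$ vanishes.
	The contracted Bianchi identity, applied to $\hat E_k(g_\gamma)=0$, gives
	\[
		\nabla^*\nabla W-\Ric(W)=0
	\]
	with respect to $g_\gamma$.
	The identities used here hold weakly for $C^2$ metrics and $C^1$ vector fields, by approximation,
	and elliptic regularity then shows that $W$ is of class $C^{2,\alpha}$.
	For small $b$ we have $\Ric(g_\gamma)<0$, so $\abs{W}^2$ is subharmonic.
	As it tends to zero at infinity, $W=0$.
\end{proof}

\subsection{Local uniqueness}

Diffeomorphisms do not act continuously on $C^{2,\alpha}$ tensors.
We therefore compare solutions in the slightly weaker norm given by
\[
	\beta=\frac{\alpha}{2},\qquad \eta=\kappa\delta,\qquad \kappa=\frac{\alpha-\beta}{2+\alpha}.
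\]
The interpolation inequality for H\"older norms, applied on unit balls, shows that
\begin{equation}
	\label{eq:interpolation}
	\norm{u}_{C^{2,\beta}_\eta}\le C\norm{u}_{C^0_\delta}^\kappa\norm{u}_{C^{2,\alpha}}^{1-\kappa}.
\end{equation}
We take $\mathcal{U}$ so small that, for every $\gamma_b\in\mathcal{U}$ and $\bar U=U_be^{v_b}$,
the operator $D_v\mathcal{F}(\bar U,0)$ is an isomorphism $C^{2,\beta}_\eta\to C^{0,\beta}_\eta$.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
	Fix $\gamma=\gamma_b\in\mathcal{U}$ and write $(\bar g,\bar J)=(g_\gamma,J_\gamma)=\bar U\cdot(g,J)$.
	Since $W(\bar g,\bar g)=0$, we have $\mathcal{F}(\bar U,0)=0$.
	By the inverse function theorem, $v=0$ is an isolated zero of $\mathcal{F}(\bar U,\cdot)$ in $C^{2,\beta}_\eta$.
	Consequently:
	\begin{equation}
		\label{eq:isolated}
		\parbox{0.82\textwidth}{A solution $(g'',J'')$ of \eqref{eq:system} that satisfies $W(g'',\bar g)=0$ and is
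		sufficiently $C^{2,\beta}_\eta$-close to $(\bar g,\bar J)$ is equal to $(\bar g,\bar J)$.}
	\end{equation}

	To put a given solution into this gauge, we pass to harmonic coordinates for $\bar g$.
	As $\bar g$ is uniformly $C^{2,\alpha}$, such charts exist on balls of a fixed radius,
	and they are related to the original charts by uniformly $C^{3,\alpha}$ transformations.
	So the spaces of tensors with at most two derivatives are unchanged.
	In harmonic coordinates the Einstein equation is an elliptic system for the metric \cite{DeTurck-Kazdan},
	and Schauder estimates bound all derivatives of $\bar g$ uniformly.
	We define $C^{3,\alpha}_\delta$ by this atlas and the norm $\sup_px(p)^{-\delta}\norm{\cdot}_{C^{3,\alpha}(B_1(p))}$.

	For a small vector field $\xi\in C^{3,\alpha}_\delta$, let $\phi_\xi(p)=\exp^{\bar g}_p\xi(p)$.
	This map is uniformly $C^{3,\alpha}$-close to the identity, and hence is a diffeomorphism of $X$.
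	It moves points by a bounded distance, so it extends to a homeomorphism of $\overline{X}$
	that fixes $\bdry X$ pointwise.
	In the harmonic charts, $W(g',\phi_\xi^*\bar g)$ is a uniformly smooth function of the point,
	the 1-jet of $g'$, and the 2-jet of $\xi$, and it vanishes for $(g',\xi)=(\bar g,0)$.
	It therefore defines a smooth map
	\[
		(\bar g+C^{2,\alpha}_\delta)\times C^{3,\alpha}_\delta\to C^{1,\alpha}_\delta
	\]
	near $(\bar g,0)$. Its derivative in $\xi$ at that point is
	\[
		-\tr_{\bar g}\mathcal{L}_\xi\nabla=\nabla^*\nabla\xi-\Ric(\xi)=(\nabla^*\nabla+n+1)\xi,
	\]
	which is an isomorphism by Corollary \ref{cor:iso} (a) and Schauder estimates.
	Thus for $g'$ near $\bar g$ there is a solution $\xi$ of $W(g',\phi_\xi^*\bar g)=0$,
	and $\xi\to0$ in $C^{3,\alpha}_\delta$ as $g'\to\bar g$.

	Now let $(g',J')$ be a solution of \eqref{eq:system} close to $(\bar g,\bar J)$ in $C^{2,\alpha}_\delta$.
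	Put $\Phi=\phi_\xi^{-1}$ and $(g'',J'')=\Phi^*(g',J')$.
	This pair solves \eqref{eq:system} and $W(g'',\bar g)=0$, and it is uniformly bounded in $C^{2,\alpha}$.
	Moreover, since $(\bar g,\bar J)$ is bounded in $C^1$,
	\[
		\norm{(g'',J'')-(\bar g,\bar J)}_{C^0_\delta}
		\le C\bigl(\norm{(g',J')-(\bar g,\bar J)}_{C^0_\delta}+\norm{\xi}_{C^1_\delta}\bigr).
	\]
	By \eqref{eq:interpolation}, $(g'',J'')$ tends to $(\bar g,\bar J)$ in $C^{2,\beta}_\eta$
	as $(g',J')$ tends to $(\bar g,\bar J)$ in $C^{2,\alpha}_\delta$.
	Hence \eqref{eq:isolated} gives $\Phi^*(g',J')=(g_\gamma,J_\gamma)$
	whenever $(g',J')$ is sufficiently close.
\end{proof}

\end{document}
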